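\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calE}{{\mathcal{E}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\abs}[1]{\lvert#1\rvert}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Schatten Norms of Gaussian Matrices]{On the Best Constant for Schatten Norms\\ of Gaussian Matrices, $2<p<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

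\begin{abstract}
We study the best constant in the noncommutative Khintchine inequality for $2<p<4$. We show that it equals $\max\{2,\bbE\abs{g}^p\}^{1/p}$, with a change of regime at $p_0=3.384\ldots$, for: (i) Gaussian matrices with independent entries and an arbitrary variance profile, rectangular or Hermitian; (ii) real Gaussian matrices with independent rows; and (iii) Gaussian matrices made of independent isotropic blocks, with arbitrary correlations inside each block. We also prove a moment bound for independent entries with arbitrary distributions which becomes an identity at $p=2$ and $p=4$. The case of completely general coefficients is not settled here.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1981, Haagerup \cite{Ha} completed the determination of the best constants in Khintchine's inequality. For $p>2$, independent random signs $\varepsilon_i$, and real $a_i$, his result is
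\[
\bbE\Bigl|\sum_i \varepsilon_i a_i\Bigr|^p\le m_p\Bigl(\sum_i a_i^2\Bigr)^{p/2},
\qquad
m_p=\bbE\abs{g}^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{p+1}{2}\Bigr),
\]
where $g$ is a standard real Gaussian variable.

The matrix version is due to Lust-Piquard \cite{LP} (see also \cite{LPP}). By a \emph{Gaussian matrix} we mean a finite sum
\begin{equation}\label{1.1}
X=\sum_i g_iA_i,
\end{equation}
where the $A_i$ are complex $m\times n$ matrices and the $g_i$ are independent copies of $g$. For any centered random matrix, put
\begin{equation}\label{1.2}
R(X)=\bbE XX^*,\quad C(X)=\bbE X^*X,\quad V(X)=\tr R(X)^{p/2}+\tr C(X)^{p/2}.
\end{equation}
With $\|\cdot\|_p$ the Schatten norm, the noncommutative Khintchine inequality says that for $p\ge2$ and all Gaussian matrices,
\begin{equation}\label{1.3}
\bbE\|X\|_p^p\le K\,V(X),
\end{equation}
with $K$ depending only on $p$.

For even integers $p$, the work of Buchholz \cite{Bu1,Bu2} shows that the best $K$ is $m_p/2$. His proof counts pairings, so it does not reach other exponents. Haagerup--Musat \cite{HM} found best constants in the companion lower bound at $p=1$, for complex Gaussian and Steinhaus variables. For independent entries, Lata{\l}a--van Handel--Youssef \cite{LHY} determined $(\bbE\|X\|_p^p)^{1/p}$ for all $p\geq2$ up to a universal factor. We know of no published determination of the best $K$ for $2<p<4$, even for independent entries.

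This range is special. The $1\times1$ matrix $X=g$ forces $K\ge m_p/2$, while a long row of independent standard Gaussians forces $K\ge1$. Since $m_2=1$ and $m_4=3$, these two bounds cross at the unique $p_0\in(2,4)$ with $m_{p_0}=2$. From $m_{3.38}=1.994\ldots$ and $m_{3.4}=2.019\ldots$, we have
\begin{equation}\label{1.4}
3.38<p_0<3.4.
\end{equation}
The natural candidate for the best $K$ is therefore
\begin{equation}\label{1.5}
\kappa_p=\max\{1,\,m_p/2\}.
\end{equation}
The difficulty is that, at $p_0$, a proof has to be exact on two unrelated examples at once.

Our main result, Theorem~\ref{T7.1}, is that $\kappa_p$ is the best constant in \eqref{1.3}, for all $2<p<4$, in each of the following classes of Gaussian matrices:
\begin{enumerate}
\item[(a)] matrices with independent entries;
\item[(b)] Hermitian matrices whose entries on and above the diagonal are independent;
\item[(c)] real matrices with independent rows, each with its own covariance;
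\item[(d)] \emph{isotropic} matrices, that is, those for which $R(X)$ and $C(X)$ are multiples of the identity;
\item[(e)] block matrices whose blocks are independent and isotropic.
\end{enumerate}
No independence of entries is assumed in (d). By Schur's lemma, (d) contains every Gaussian matrix whose law is invariant under a group acting irreducibly and unitarily on each side. We do not prove \eqref{1.3} with $K=\kappa_p$ for arbitrary $A_i$; see Section~\ref{s8}.

For (a) and (b) we prove more. If the entries are centered and independent, with any distributions and with variances $b_{ij}^2$, then
\begin{equation}\label{1.6}
\bbE\|X\|_p^p\le V(X)+\sum_{i,j}\bigl(\bbE\abs{X_{ij}}^p-2b_{ij}^p\bigr).
\end{equation}
This explains the transition: for real Gaussian entries, the last sum changes sign at $p_0$.

In Section~\ref{s2}, we show that the second-order Taylor remainder of $\tr Z^{p/2}$ decreases, in a convex manner, when a positive matrix is added to $Z$. Sections~\ref{s3} and \ref{s4} use this to prove \eqref{1.6} and to show that \eqref{1.3} survives the stacking of independent matrices. In Section~\ref{s5}, we combine L\"owner's formula with Gaussian integration by parts to get an exact expression for $\bbE\|X\|_p^p$ in the isotropic case, and in Section~\ref{s6} we estimate it. Section~\ref{s7} assembles the main theorem, and Section~\ref{s8} lists what remains open.

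Throughout, $2<p<4$ and
\[
r=p/2\in(1,2),\qquad q=r-1\in(0,1).
\]
We use the representation
\begin{equation}\label{1.7}
y^q=c_q\int_0^\infty\Bigl(1-\frac{t}{y+t}\Bigr)t^{q-1}\,dt,\qquad y\geq0,\quad c_q=\frac{\sin\pi q}{\pi},
\end{equation}
and the fact that $y^q$ is operator monotone and operator concave \cite[Ch.~V]{Bh}. In particular, $\bbE W^q\le(\bbE W)^q$ for an integrable random matrix $W\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity of the Second-Order Remainder}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a random matrix $Z\ge0$ with $\bbE\tr Z^r<\infty$, let
\[
J(Z)=\bbE\tr Z^r-\tr(\bbE Z)^r.
\]
This is the mean of a second-order Taylor remainder of the kind introduced by Koplienko \cite{Ko}. It is nonnegative because $\tr Z^r$ is convex in $Z$ (see \cite[Sect.~3]{GPS}). Up to normalization, it is also a matrix $\varphi$-entropy in the sense of Chen--Tropp \cite{CT}.

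\begin{lemma}\label{L2.1}
Let $Z$ be as above, let $\Sigma=\bbE Z$, and let $D\ge0$ be deterministic. Then $G(u)=J(uD+Z)$ is nonincreasing and convex on $[0,\infty)$, and
\begin{equation}\label{2.1}
\bbE\tr\bigl(Z(D+Z)^q\bigr)\le\tr\bigl(\Sigma(D+\Sigma)^q\bigr)+J(Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=Z-\Sigma$ and $M_s=(1-s)\Sigma+sZ\ge0$. By \eqref{1.7} and Taylor's formula in $s$,
\begin{align}
&\tr(uD+Z)^r-\tr(uD+\Sigma)^r-r\tr\bigl((uD+\Sigma)^qB\bigr)\notag\\
&\quad=rc_q\int_0^1(1-s)\int_0^\infty t^q\,\tr\bigl[\bigl((uD+M_s+t)^{-1}B\bigr)^2\bigr]\,dt\,ds,\label{2.2}
\end{align}
at least when $Z$ and $\Sigma$ are invertible.

Fix $s$ and $t>0$, and put $N=M_s+t$. Let $\phi_j$ be an orthonormal basis of eigenvectors of $N^{-1/2}DN^{-1/2}$, with eigenvalues $d_j\ge0$, and let $w_j=N^{-1/2}\phi_j$. Then $(uD+N)^{-1}=\sum_j(1+ud_j)^{-1}w_jw_j^*$, so
\begin{equation}\label{2.3}
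\tr\bigl[\bigl((uD+N)^{-1}B\bigr)^2\bigr]=\sum_{i,j}\frac{\abs{\langle w_i,Bw_j\rangle}^2}{(1+ud_i)(1+ud_j)}.
\end{equation}
This is nonnegative, nonincreasing, and convex in $u$. The same computation with $D=I$ shows that \eqref{2.2} extends to singular matrices: replace $Z$ by $Z+\varepsilon$ and use monotone convergence as $\varepsilon\downarrow0$. Since $\bbE B=0$, the expectation of the left-hand side of \eqref{2.2} is $G(u)$. This proves the first assertion.

By dominated convergence,
\[
G'(1)=r\,\bbE\tr\bigl(D(D+Z)^q\bigr)-r\tr\bigl(D(D+\Sigma)^q\bigr).
\]
Therefore
\begin{align*}
\bbE\tr\bigl(Z(D+Z)^q\bigr)-\tr\bigl(\Sigma(D+\Sigma)^q\bigr)
&=G(1)-r^{-1}G'(1)\\
&\le G(1)-G'(1)\le G(0).
\end{align*}
The first inequality uses $G'(1)\le0$ and $r>1$, and the second uses convexity. Since $G(0)=J(Z)$, this is \eqref{2.1}.
\end{proof}

\begin{proposition}\label{P2.2}
If $Z_1,\dots,Z_k\ge0$ are independent and $\bbE\tr Z_j^r<\infty$ for each $j$, then
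\begin{equation}\label{2.4}
J(Z_1+\dots+Z_k)\le J(Z_1)+\dots+J(Z_k).
\end{equation}
\end{proposition}

\begin{remark}
For scalars, \eqref{2.4} is of the type that appears in work on the best constant in Rosenthal's inequality for nonnegative variables; see Ibragimov--Sharakhmetov \cite{IS}. It is also closely related to the subadditivity theorem of \cite{CT}, which bounds the entropy by a sum of conditional entropies.
\end{remark}

\begin{proof}
Let $W=\sum_jZ_j$, $S=\bbE W$, and $D_j=S-\bbE Z_j\geq0$. By operator concavity, $\bbE(W^q\mid Z_j)\le(D_j+Z_j)^q$. Thus, by \eqref{2.1},
\[
\bbE\tr W^r=\sum_j\bbE\tr(Z_jW^q)\le\sum_j\bigl[\tr\bigl((\bbE Z_j)S^q\bigr)+J(Z_j)\bigr]=\tr S^r+\sum_jJ(Z_j).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrices with Independent Blocks}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a centered random matrix with $\bbE\|X\|_p^p<\infty$, we define the \emph{excess}
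\[
\calE(X)=\bbE\|X\|_p^p-V(X).
\]
Neither $\calE$ nor $V$ changes if $X$ is replaced by $X^*$ or is multiplied on either side by a fixed unitary matrix. Inequality \eqref{1.3} reads $\calE(X)\le(K-1)V(X)$.

\begin{theorem}\label{T3.1}
Suppose the block rows $X_1,\dots,X_k$ of $X$ are independent and centered, with $\bbE\|X_j\|_p^p<\infty$. Then
\begin{equation}\label{3.1}
\calE(X)\le\sum_j\calE(X_j),\qquad V(X)\ge\sum_jV(X_j).
\end{equation}
The same holds for block columns. In particular, if $K\ge1$ and every $X_j$ obeys \eqref{1.3}, then so does $X$.
\end{theorem}

\begin{proof}
We have $X^*X=\sum_jX_j^*X_j$, so \eqref{2.4} gives
\[
\bbE\|X\|_p^p-\tr C(X)^r\le\sum_j\bigl[\bbE\|X_j\|_p^p-\tr C(X_j)^r\bigr].
\]
Since the $X_j$ are independent and centered, $R(X)=\bigoplus_jR(X_j)$. Subtracting $\tr R(X)^r=\sum_j\tr R(X_j)^r$ yields the first inequality in \eqref{3.1}.

For the second, $C(X)=\sum_jC(X_j)$, and operator monotonicity gives
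\[
\tr C(X)^r=\sum_j\tr\bigl(C(X_j)C(X)^q\bigr)\ge\sum_j\tr C(X_j)^r.
\]
Block columns are handled by taking adjoints. Finally, if $K\geq1$ and $\calE(X_j)\le(K-1)V(X_j)$ for all $j$, then \eqref{3.1} gives $\calE(X)\le(K-1)V(X)$.
\end{proof}

\begin{corollary}\label{C3.2}
Let $X$ have independent centered entries with $\bbE\abs{X_{ij}}^p<\infty$ and $\bbE\abs{X_{ij}}^2=b_{ij}^2$, $b_{ij}\geq0$. Then
\begin{equation}\label{3.2}
\bbE\|X\|_p^p\le\sum_i\Bigl(\sum_jb_{ij}^2\Bigr)^{r}+\sum_j\Bigl(\sum_ib_{ij}^2\Bigr)^{r}+\sum_{i,j}\bigl(\bbE\abs{X_{ij}}^p-2b_{ij}^p\bigr).
\end{equation}
\end{corollary}

\begin{remarks}
1. Expanding the traces shows that the two sides of \eqref{3.2} agree for every such $X$ when $p=2$ or $p=4$. They agree for all $p$ if each row and each column has at most one nonzero entry.

\smallskip
2. For $X_{ij}=\pm b_{ij}$, and for circular complex Gaussian entries, the last sum is nonpositive. So $K=1$ works for these matrices on the whole range $2<p<4$.
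\end{remarks}

\begin{proof}
Apply \eqref{3.1} to the rows of $X$ and then to the entries of each row. For a $1\times1$ matrix, $\calE(X_{ij})=\bbE\abs{X_{ij}}^p-2b_{ij}^p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case of Hermitian Matrices}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rows of a Hermitian matrix are not independent, so Theorem~\ref{T3.1} does not apply. This is why we proved \eqref{2.1}, which can be used one column at a time.

\begin{theorem}\label{T4.1}
Let $X$ be Hermitian, with independent centered entries on and above the diagonal. Suppose $\bbE\abs{X_{ij}}^p<\infty$, and let $b_{ij}^2=\bbE\abs{X_{ij}}^2$ and $s_i=\sum_jb_{ij}^2$. Then
\begin{equation}\label{4.1}
\bbE\|X\|_p^p\le2\sum_is_i^r+\sum_{i,j}\bigl(\bbE\abs{X_{ij}}^p-2b_{ij}^p\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $j$ and let $e$ be the $j$th coordinate vector. Write the $j$th column as $z=Xe=he+x$, with $h=X_{jj}$ and $x\perp e$. Then
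\[
\langle e,\abs{X}^pe\rangle=\langle z,(X^2)^qz\rangle.
\]

Decompose $X=X_0+X_1$, where $X_0=ze^*+ex^*$ consists of the $j$th row and column. Then $X_0^2=zz^*+\|x\|^2ee^*$. The matrix $X_1$ is centered and independent of $z$, and $\bbE X_1^2=D=\diag(d_k)$, where $d_j=0$ and $d_k=s_k-b_{kj}^2$ for $k\ne j$. Conditioning on $z$ and using operator concavity, we get
\begin{equation}\label{4.2}
\bbE\langle e,\abs{X}^pe\rangle\le\bbE\,\Phi_z(\|x\|^2),\qquad
\Phi_z(w)=\langle z,(zz^*+wee^*+D)^qz\rangle.
\end{equation}

Let $\beta=\bbE\|x\|^2=s_j-b_{jj}^2$. We claim that
\begin{equation}\label{4.3}
\bbE\,\Phi_z(\|x\|^2)\le\bbE\,\Phi_z(\beta).
\end{equation}
This is trivial if $\beta=0$, so let $\beta>0$. The formula for the inverse of a rank-one perturbation gives
\[
\langle z,(zz^*+wee^*+D+t)^{-1}z\rangle=\frac{\mu}{1+\mu},\qquad
\mu=\mu(w,t)=\frac{h^2}{w+t}+\sum_{k\ne j}\frac{\abs{x_k}^2}{d_k+t}.
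\]
Thus, by \eqref{1.7},
\[
\Phi_z'(\beta)=c_q\int_0^\infty\frac{h^2\,t^q\,dt}{(\beta+t)^2(1+\mu(\beta,t))^2}.
\]
For fixed $h$, this is a bounded nonincreasing function of each of the independent variables $\abs{x_k}$. On the other hand, $\|x\|^2-\beta$ is nondecreasing in each of them and has mean zero. By Harris' inequality \cite{Har}, a nondecreasing and a nonincreasing function of independent variables have nonpositive covariance, so
\[
\bbE\bigl[(\|x\|^2-\beta)\Phi'_z(\beta)\bigr]\le0.
\]
Since $\Phi_z$ is concave, $\Phi_z(\|x\|^2)\le\Phi_z(\beta)+(\|x\|^2-\beta)\Phi_z'(\beta)$, and \eqref{4.3} follows.

Now apply \eqref{2.1} with $Z=zz^*$, and with $D+\beta ee^*$ in place of $D$. Here $\bbE Z=\diag(b_{kj}^2)$ and $D+\beta ee^*+\bbE Z=\diag(s_k)$, so
\[
\bbE\,\Phi_z(\beta)\le\sum_kb_{kj}^2s_k^q+\bbE\|z\|^p-\sum_kb_{kj}^p.
\]
By \eqref{3.2} for the one-column matrix $z$,
\[
\bbE\|z\|^p-\sum_kb_{kj}^p\le s_j^r+\sum_k\bigl(\bbE\abs{X_{kj}}^p-2b_{kj}^p\bigr).
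\]
Combine these bounds with \eqref{4.2} and \eqref{4.3}, and sum over $j$. Since $\sum_{j,k}b_{kj}^2s_k^q=\sum_ks_k^r$, we obtain \eqref{4.1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{L\"owner's Formula and Gaussian Integration by Parts}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $X$ is a nonzero isotropic Gaussian matrix \eqref{1.1}. After taking adjoints and rescaling, we may suppose that $m\le n$ and $R(X)=I_m$. Taking traces then gives $C(X)=\theta I_n$ with $\theta=m/n\in(0,1]$. We put
\[
c=\tfrac12(1+\theta),\qquad\delta=1-\theta.
\]
Let $\xi$ be chosen uniformly among the $m$ singular values of $X$, counted with multiplicity. Then
\begin{equation}\label{5.1}
\bbE\|X\|_p^p=m\,\bbE\xi^p,\qquad V(X)=m(1+\theta^q),\qquad\bbE\xi^2=1.
\end{equation}

\begin{lemma}\label{L5.1}
$\bbE\xi^4\le1+2\theta$.
\end{lemma}

\begin{proof}
By Wick's formula,
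\[
\bbE\tr(XX^*)^2=\tr R(X)^2+\tr C(X)^2+\sum_{i,j}\tr\bigl[(A_iA_j^*)^2\bigr].
\]
The last sum is at most $\sum_{i,j}\|A_iA_j^*\|_2^2=\tr C(X)^2=m\theta$.
\end{proof}

We write $\psi[u,v]=(\psi(u)-\psi(v))/(u-v)$, with $\psi[u,u]=\psi'(u)$.

\begin{proposition}\label{P5.2}
There is a symmetric probability measure $\nu$ on $\bbR^2$, with finite moments, such that:
\begin{enumerate}
\item[(i)] if $h$ is even, continuous, and of polynomial growth, and $h(0)=0$, then $\int h(u)\,d\nu(u,v)=c\,\bbE h(\xi)$;
\item[(ii)] if $\psi\in C^2(\bbR)$ is odd and $\psi'$ has polynomial growth, then $\bbE\,\xi\psi(\xi)=\int\psi[u,v]\,d\nu(u,v)$;
\item[(iii)] $\int(u-v)^2\,d\nu(u,v)\ge\delta$.
\end{enumerate}
\end{proposition}

\begin{remark}
Integration by parts as in (ii) is a standard route to \eqref{1.3}; see Tropp \cite{Tr}. The additional input here is (iii). It says that unequal dimensions push $\nu$ off the diagonal by an amount which is linear in $\delta$. The bound that follows from (i) alone by the triangle inequality is only quadratic.
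\end{remark}

\begin{proof}
Let
\[
\widetilde X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}=\sum_ig_i\widetilde A_i,
\qquad\text{so that}\quad\sum_i\widetilde A_i^{\,2}=I_m\oplus\theta I_n.
\]
Let $\phi_a$ be an orthonormal basis of eigenvectors of $\widetilde X$, with eigenvalues $\lambda_a$. Define $\nu$ by
\[
\int F\,d\nu=\frac1{2m}\,\bbE\sum_i\sum_{a,b}\abs{\langle\phi_a,\widetilde A_i\phi_b\rangle}^2F(\lambda_a,\lambda_b).
\]
This does not depend on the choice of basis, and it is symmetric. Summing over $b$ gives
\[
\int h(u)\,d\nu=\frac1{2m}\,\bbE\tr\bigl((I_m\oplus\theta I_n)\,h(\widetilde X)\bigr).
\]
Taking $h=1$ shows that $\nu$ has mass one. If $h$ is even and $h(0)=0$, then $h(\widetilde X)$ is block diagonal, and each of its two blocks has expected trace $m\,\bbE h(\xi)$. This proves (i).

L\"owner's formula (see \cite[Sect.~4]{GPS}), in its differentiated form \cite[Sect.~V.3]{Bh}, says that
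\[
\frac{\partial}{\partial g_i}\tr\bigl(\widetilde A_i\psi(\widetilde X)\bigr)=\sum_{a,b}\psi[\lambda_a,\lambda_b]\,\abs{\langle\phi_a,\widetilde A_i\phi_b\rangle}^2.
\]
Gaussian integration by parts in
\[
2m\,\bbE\,\xi\psi(\xi)=\bbE\tr\bigl(\widetilde X\psi(\widetilde X)\bigr)=\sum_i\bbE\,g_i\tr\bigl(\widetilde A_i\psi(\widetilde X)\bigr)
\]
now gives (ii).

Finally, (i) gives $\int(u^2+v^2)\,d\nu=2c$, and (ii) with $\psi(u)=u^3$ gives $\bbE\xi^4=2c+\int uv\,d\nu$. By Lemma~\ref{L5.1},
\[
\int(u-v)^2\,d\nu=6c-2\,\bbE\xi^4\ge3(1+\theta)-2(1+2\theta)=\delta.\qedhere
\]
\end{proof}

Let $a_p=p(p-1)(p-2)(p-3)$. Let $\tau$, $T$, and $g$ be independent, where $\tau$ and $T$ have densities $6\tau(1-\tau)$ and $2t$, respectively, on $[0,1]$. Put
\[
Y_{u,v}=\sqrt T\,\bigl(\tau u+(1-\tau)v\bigr)+\sqrt{c(1-T)}\,g.
\]

\begin{theorem}\label{T5.3}
For $3<p<4$,
\begin{equation}\label{5.2}
\bbE\xi^p=m_pc^q-\frac{a_p}{48}\int(u-v)^2\,\bbE\abs{Y_{u,v}}^{p-4}\,d\nu(u,v).
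\end{equation}
\end{theorem}

\begin{remarks}
1. The test function below is the semigroup solution of Stein's equation; compare Barbour \cite{Ba}.

\smallskip
2. The sign of the last term comes from $(\abs{u}^p)''''\ge0$. The same fourth-order condition governs the trace comparisons of Hein\"avaara \cite{He2} and Kumar--Meka \cite{KM}. We will need the size of this term as well as its sign.
\end{remarks}

\begin{proof}
Let $f(u)=\abs{u}^p$ and $U_t=\sqrt t\,u+\sqrt{c(1-t)}\,g$, and define
\[
\psi(u)=\int_0^1\bbE f'(U_t)\,\frac{dt}{2\sqrt t}.
\]
This function is odd, and $\psi'(u)=\frac12\int_0^1\bbE f''(U_t)\,dt$. Integrating
\[
\frac{d}{dt}\,\bbE f(U_t)=\frac{u}{2\sqrt t}\,\bbE f'(U_t)-\frac c2\,\bbE f''(U_t)
\]
over $(0,1)$, we find $u\psi(u)-c\psi'(u)=\abs{u}^p-m_pc^r$. In particular, $\psi'(0)=m_pc^q$. Thus $\chi(u)=\psi(u)-m_pc^qu$ is odd, $\chi'(0)=0$, and
\begin{equation}\label{5.3}
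u\chi(u)-c\chi'(u)=\abs{u}^p-m_pc^qu^2.
\end{equation}

Since $p>3$, $f'''$ is locally absolutely continuous, with derivative $a_p\abs{u}^{p-4}$. Moreover, $\bbE\abs{U_t}^{p-4}\le\mathrm{const}\cdot(1-t)^{(p-4)/2}$ uniformly in $u$, and this bound is integrable in $t$. Hence $\chi\in C^3(\bbR)$ and
\begin{equation}\label{5.4}
\chi'''(u)=\frac{a_p}{2}\int_0^1t\,\bbE\abs{U_t}^{p-4}\,dt.
\end{equation}

Put $u=\xi$ in \eqref{5.3} and take expectations. By Proposition~\ref{P5.2}(i),(ii) and the symmetry of $\nu$,
\[
\bbE\xi^p-m_pc^q=\int\Bigl(\chi[u,v]-\frac{\chi'(u)+\chi'(v)}2\Bigr)\,d\nu(u,v).
\]
By the error formula for the trapezoid rule, the integrand equals
\[
-\frac{(u-v)^2}{2}\int_0^1s(1-s)\,\chi'''\bigl(su+(1-s)v\bigr)\,ds.
\]
Inserting \eqref{5.4} gives \eqref{5.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bound for Isotropic Matrices}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

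\begin{theorem}\label{T6.1}
Every isotropic Gaussian matrix obeys $\bbE\|X\|_p^p\le\kappa_pV(X)$ for $2<p<4$.
\end{theorem}

By \eqref{5.1}, we must show that $\bbE\xi^p\le\kappa_p(1+\theta^q)$. Dropping the integral in \eqref{5.2} is not enough, because $c^q>\frac12(1+\theta^q)$ when $\theta<1$. The next lemma shows that the integral makes up the difference for nearly square matrices.

\begin{lemma}\label{L6.2}
If $3.38\le p<4$ and $\frac25\le\theta\le1$, then $\bbE\xi^p\le\frac12m_p(1+\theta^q)$.
\end{lemma}

\begin{proof}
Let $\Delta=m_pc^q-\bbE\xi^p$, which is nonnegative by \eqref{5.2}. This settles the case $\theta=1$, so let $\theta<1$. Put
\[
M=\int(u-v)^2\,d\nu,\qquad N=\int(u-v)^2\,\frac{3u^2+4uv+3v^2}{10}\,d\nu.
\]
Since $\bbE T=\frac23$, $\bbE\tau^2=\frac3{10}$, and $\bbE\tau(1-\tau)=\frac15$, we have
\[
\bbE Y_{u,v}^2=\frac c3+\frac23\cdot\frac{3u^2+4uv+3v^2}{10}.
\]
Now $\abs{Y}^{p-4}=(Y^2)^{q-1}$, and $y\mapsto y^{q-1}$ is convex. Jensen's inequality, applied to the expectation in \eqref{5.2} and to the probability measure $M^{-1}(u-v)^2\,d\nu$, gives
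\begin{equation}\label{6.1}
\Delta\ge\frac{a_p}{48}\,M\Bigl(\frac c3+\frac{2N}{3M}\Bigr)^{q-1}.
\end{equation}

The identity
\[
4(u^4+v^4)-(u-v)^2(3u^2+4uv+3v^2)=(u^2+v^2)(u+v)^2,
\]
together with Proposition~\ref{P5.2}(i) and Lemma~\ref{L5.1}, shows that $N\le\frac45c(1+2\theta)$. Also, $M\ge\delta$ by Proposition~\ref{P5.2}(iii). The right-hand side of \eqref{6.1} increases with $M$ and decreases with $N$. Therefore
\begin{equation}\label{6.2}
\Delta\ge\frac{a_p}{48}\,\delta^{2-q}H^{q-1},\qquad H=\frac{c\,(13+11\theta)}{15}.
\end{equation}

Next, write $1=c(1+\eta)$ and $\theta=c(1-\eta)$, where $\eta=\delta/(1+\theta)$. For $k\geq1$, we have $0<-\binom q{2k}\le\frac12q(1-q)$. So the binomial series gives
\begin{equation}\label{6.3}
c^q-\frac{1+\theta^q}2\le c^q\,\frac{q(1-q)}2\,\frac{\eta^2}{1-\eta^2}=\frac{c^q\,q(1-q)\,\delta^2}{8\theta}.
\end{equation}
We need $\Delta$ to be at least $m_p$ times the left-hand side of \eqref{6.3}. By \eqref{6.2}, it suffices to prove that
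\[
6m_p\,q(1-q)L\le a_p,\qquad L=\Bigl(\frac{c\delta}\theta\Bigr)^q\Bigl(\frac H\theta\Bigr)^{1-q}.
\]
Now $m_p=(p-1)m_{p-2}\le2q+1$ and $a_p=4q(q+1)(2q+1)(2q-1)$, so it is enough to check that
\begin{equation}\label{6.4}
3(1-q)L\le2(q+1)(2q-1).
\end{equation}

The functions
\[
\frac{c\delta}\theta=\frac{1-\theta^2}{2\theta},\qquad\frac H\theta=\frac{13\theta^{-1}+24+11\theta}{30}
\]
decrease on $(0,1]$, and at $\theta=\frac25$ they equal $1.05$ and $2.03$. Since $q\ge0.69$,
\[
L\le1.05^{0.69}\cdot2.03^{0.31}<1.3.
\]
Thus the left-hand side of \eqref{6.4} is at most $3\cdot0.31\cdot1.3<1.21$, while the right-hand side is at least $2\cdot1.69\cdot0.38>1.28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6.1}]
Define
\[
F(p)=(\bbE\xi^p)^{1/q},\qquad\Lambda(p)=\bigl(\kappa_p(1+\theta^q)\bigr)^{1/q}.
\]
We must show that $F\le\Lambda$.

Since $\bbE\xi^2=1$, $F(p)$ is the $L^q$ mean of $\xi^2$ under the probability measure with density $\xi^2$. So $F$ is nondecreasing on $(2,4]$. For the same reason, $m_p^{1/q}$ is nondecreasing. For $p\le p_0$, $\Lambda(p)=(1+\theta^q)^{1/q}$, which is nonincreasing. For $p\ge p_0$,
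\[
\Lambda(p)=m_p^{1/q}\Bigl(\frac{1+\theta^q}2\Bigr)^{1/q},
\]
which is nondecreasing. Hence $\Lambda(p)\ge\Lambda(p_0)$ for all $p\in(2,4)$.

Suppose $\theta\ge\frac25$. By \eqref{1.4} and Lemma~\ref{L6.2}, $F(p)\le\Lambda(p)$ for $p\ge p_0$. For $p<p_0$, it follows that $F(p)\le F(p_0)\le\Lambda(p_0)\le\Lambda(p)$.

Suppose $\theta\le\frac25$. The derivative of $(1+2\theta)^{0.7}/(1+\theta^{0.7})$ has the sign of $2-\theta^{-0.3}$, so the maximum of this ratio over $[0,\frac25]$ is attained at an endpoint. The ratio equals $1$ at $\theta=0$. It is less than $1$ at $\theta=\frac25$, because $1.8^{0.7}<1.51$ and $0.4^{0.7}>0.52$. By Lemma~\ref{L5.1}, and since $p_0/2-1<0.7$ by \eqref{1.4},
\[
F(p)\le\bbE\xi^4\le1+2\theta\le(1+\theta^{0.7})^{1/0.7}\le\Lambda(p_0)\le\Lambda(p).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Best Constant}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

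We can now state the main theorem.

\begin{theorem}\label{T7.1}
Let $2<p<4$, and let $X$ be a Gaussian matrix in one of the classes {\rm(a)--(e)} of Section~\ref{s1}. Then
\begin{equation}\label{7.1}
\bbE\|X\|_p^p\le\max\{1,m_p/2\}\,\bigl(\tr R(X)^{p/2}+\tr C(X)^{p/2}\bigr),
\end{equation}
and in none of the five classes can the constant be lowered. Consequently,
\begin{equation}\label{7.2}
\bigl(\bbE\|X\|_p^p\bigr)^{1/p}\le\max\{2,m_p\}^{1/p}\max\bigl\{\|R(X)^{1/2}\|_p,\,\|C(X)^{1/2}\|_p\bigr\},
\end{equation}
and this constant is the best possible in each of {\rm(a)}, {\rm(b)}, {\rm(c)}, and {\rm(e)}.
\end{theorem}

\begin{remarks}
1. The proof gives \eqref{7.1} for every matrix obtained from isotropic Gaussian matrices by finitely many adjoints, multiplications by fixed unitary matrices, and stackings of independent matrices.

\smallskip
2. For $3\le p<4$, the same bounds hold for $\sum_i\varepsilon_iA_i$ whenever $\sum_ig_iA_i$ is in one of our classes. Indeed, Hein\"avaara \cite{He1} proved that the real span of any two matrices, with the norm $\|\cdot\|_p$, is isometric to a subspace of $L^p$. For $p\geq3$, one has the scalar inequality $\bbE\abs{a+b\varepsilon}^p\le\bbE\abs{a+bg}^p$ \cite{Ea}. So the signs may be replaced by Gaussians one at a time.
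\end{remarks}

\begin{proof}
Class (d) is Theorem~\ref{T6.1}. For (e), apply Theorem~\ref{T3.1}, with $K=\kappa_p\ge1$, first to the blocks within each block row and then to the block rows. Class (a) is the special case of $1\times1$ blocks. In (c), each row has independent entries after a rotation, so it obeys \eqref{7.1}, and Theorem~\ref{T3.1} applies again.

In (b), each $\abs{X_{ij}}^2$ has the law of $b_{ij}^2(\alpha g_1^2+(1-\alpha)g_2^2)$ for some $\alpha\in[0,1]$. By convexity, $\bbE\abs{X_{ij}}^p\le m_pb_{ij}^p$. Since $\sum_jb_{ij}^p\le s_i^r$ and $V(X)=2\sum_is_i^r$, \eqref{4.1} gives
\[
\bbE\|X\|_p^p\le\bigl(2+(m_p-2)_+\bigr)\sum_is_i^r=\kappa_pV(X).
\]
This proves \eqref{7.1}, and \eqref{7.2} is immediate from it.

We turn to optimality. The $1\times1$ matrix $g$ lies in all five classes, and it gives equality in \eqref{7.1} and \eqref{7.2} for $p\ge p_0$.

For $p<p_0$, let $x=(g_1,\dots,g_N)$, and let $x'$ be an independent copy of $x$. By Jensen's inequality, $\bbE\|x\|^p\ge N^r$, while $V(x)=N^r+N$. Since $r>1$, letting $N\to\infty$ shows that the constant $1$ in \eqref{7.1} cannot be lowered in (a), (c), (d), or (e). Finally, consider the matrices
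\[
\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad\begin{pmatrix}0&x\\(x')^*&0\end{pmatrix}.
\]
The first is in (b), and the second is in (a), (c), and (e). For both, $\bbE\|X\|_p^p\ge2N^r$ and $\tr R(X)^r=\tr C(X)^r=N^r+N$. This proves the remaining claims.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems and Conjectures}\label{s8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our arguments use either independence between blocks or isotropy within a block. They do not control correlations between parts of a matrix that carry different variances. We expect that such correlations do not change the answer.

\begin{conjecture}\label{Con8.1}
For $3<p<4$, \eqref{7.1} holds for every Gaussian matrix.
\end{conjecture}

The conjecture cannot be far off. For a general Gaussian matrix, let $S=\sum_i\widetilde A_i^{\,2}=R(X)\oplus C(X)$, and integrate by parts as in Proposition~\ref{P5.2} with $\psi(u)=\abs{u}^{p-1}\sgn u$. Convexity of $\psi'$ and operator concavity of $y^q$ give
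\[
\bbE\tr\abs{\widetilde X}^p\le(p-1)\,\bbE\tr\bigl(S(\widetilde X^2)^q\bigr)\le(p-1)\tr S^r.
\]
So \eqref{1.3} always holds with $K=(p-1)/2$, which is at most $1.2\,\kappa_p$ on $(3,4)$.

\begin{question}
Does Theorem~\ref{T4.1} have an analog for Hermitian block matrices with independent blocks? Our proof of \eqref{4.3} uses that the diagonal blocks are scalars.
\end{question}

\begin{question}
Let $X$ be a Gaussian matrix whose coefficients $A_i$ all have rank one. Is \eqref{7.1} true? This class contains (c), but it need not have any independent rows.
\end{question}

\end{document}
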